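\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\def\GG{{\mathbb G}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[Root subgroups via transversal vector fields]{Root subgroups on affine spherical varieties\\ via transversal vector fields}
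\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group with a Borel subgroup~$B$.
Arzhantsev and Avdeev proved that every $G$-stable prime divisor on an affine horospherical $G$-variety is moved by a $B$-normalized additive group action, and Avdeev and Zhgoon extended this to all affine spherical varieties.
We give a short proof of the general statement that needs only complete reducibility and the Lie--Kolchin theorem.
It rests on the observation that a $B$-semiinvariant vector field not tangent to the divisor is automatically locally nilpotent.
We also give short proofs of the accompanying descriptions of root subgroups, and we extend the argument to orbits of any codimension in the smooth locus.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\KK$ of characteristic zero.
A \textit{$\GG_a$-subgroup} on a variety $X$ is the group of automorphisms given by a nontrivial action of $\GG_a=(\KK,+)$.
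When such a subgroup $H$ is normalized by an algebraic group $F$ acting on~$X$, one speaks of an \textit{$F$-root subgroup}; its \textit{weight} is the character by which $F$ acts on the Lie algebra of~$H$.
One says that $H$ \textit{moves} a closed subvariety $Y\subseteq X$ if $HY\ne Y$.

For a torus $T$, the $T$-root subgroups on an affine toric variety are classified by Demazure roots \cite{De,Li}, and every $T$-stable prime divisor is moved by one of them.
Now let $G$ be a connected reductive group with a Borel subgroup~$B$.
A normal irreducible $G$-variety is \textit{spherical} if it has an open $B$-orbit; we call it \textit{horospherical} if, in addition, some point of its open $G$-orbit is fixed by a maximal unipotent subgroup.
Arzhantsev and Avdeev considered the following statement:
\textit{every $G$-stable prime divisor on an affine spherical $G$-variety is moved by a $B$-root subgroup.}
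They proved it for horospherical varieties \cite[Theorem~6.16]{AA} and conjectured it in general.

Several proofs are known.
The one in \cite{AA} constructs so-called standard $B$-root subgroups from suitable Demazure roots, and then finds a suitable root by locating the divisor among the rays of a cone from the theory of spherical embeddings.
That construction was carried over to nonaffine horospherical varieties in~\cite{AZ2}.
Avdeev and Zhgoon \cite{AZ1} proved the conjecture by combining the same combinatorics with the local structure theorem.
More recently, following a strategy of Shafarevich~\cite{Sh}, they showed in \cite{AZ3} how to move any nonopen $G$-orbit in the smooth locus; Timashev and Zhgoon \cite{TZ} treated nonclosed fields.
The proofs in \cite{AZ3,TZ} use the local structure theorem and Luna's slice theorem to identify an open subset with a vector bundle, and then translate along the fibers.
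In all these arguments, structure theory is used to write down a particular action.

The purpose of this paper is to show that nothing has to be written down.
By complete reducibility, some $B$-semiinvariant vector field is not tangent to the divisor, and a comparison of pole orders shows that \textit{every} such vector field is locally nilpotent.
This proves the above statement for all affine spherical varieties (see Theorem~\ref{thm_main}).
The proof takes less than a page.
It uses no cones, colors, or Demazure roots, and neither the local structure theorem nor the slice theorem; even the toric case is not assumed.

Some ingredients have appeared before.
Root subgroups are regarded as highest-weight vectors in the module of vector fields in \cite{RvS} and \cite[Proposition~5.1]{AA}.
In \cite[Proposition~5.15]{AA}, a highest-weight vector is selected much as we do, but inside a module already known to consist of locally nilpotent derivations.
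Comparing all vector fields with those tangent to the boundary is familiar for smooth complete varieties from the work of Bien and Brion~\cite{BB}.
Lemma~\ref{lemma_nilp} is plain linear algebra and may well be folklore; a related fact is proved in the coordinates of the local structure theorem in \cite[Theorem~3]{AZ1}.
Our contribution is the direct argument of Proposition~\ref{prop_transversal} and its use in place of a construction.

The plan is the following.
In~\S\,\ref{sec_prelim} we list the standard facts that we use.
The main theorem is proved in~\S\,\ref{sec_main}, independently of the later sections.
In~\S\,\ref{sec_standard} we recover the other principal results of~\cite{AA}: the standard construction, the description of $G$-root subgroups, and the case of semisimple rank one.
In~\S\,\ref{sec_higher} we treat subvarieties of higher codimension.

\section{Preliminaries}
\label{sec_prelim}

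\subsection{Notation}

From now on $X$ is an affine spherical $G$-variety and $A=\KK[X]$.
We write $B=TU$, where $T$ is a maximal torus and $U$ is the unipotent radical of~$B$.
Eigenvectors and eigenfunctions are nonzero by convention.

The $G$-module $A$ is rational, that is, a union of finite-dimensional algebraic representations \cite[Lemma~1.4]{PV}.
The space $\Der A$ of derivations, with $G$ acting by conjugation, is rational too: it embeds into $V^*\otimes A$ for any finite-dimensional $G$-submodule $V$ that generates the algebra~$A$.
Every derivation of $A$ extends uniquely to $\KK(X)$, and the extension preserves every localization of~$A$.

\subsection{Derivations and root subgroups}

The exponential map identifies the nonzero locally nilpotent derivations (LNDs) of~$A$, up to scalars, with the $\GG_a$-subgroups on~$X$; see \cite[\S\,1.5]{Fr}.
For $F\subseteq G$, the $F$-root subgroups of weight $\mu$ correspond to the LNDs that are \textit{$F$-normalized} of weight~$\mu$, that is, are $F$-eigenvectors of weight $\mu$ under conjugation.

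A derivation $\partial$ is \textit{tangent} to a closed subvariety $Y$ with ideal $I$ if $\partial I\subseteq I$, and \textit{transversal} to $Y$ otherwise.
A $\GG_a$-subgroup moves $Y$ exactly when its LND is transversal to~$Y$.

\subsection{Eigenvectors}

We use three facts.
\begin{enumerate}[label=\textup{(E\arabic*)},ref=\textup{E\arabic*}]
\item\label{E1}
Every nonzero rational $B$-module contains a $B$-eigenvector.
\item\label{E2}
If $W$ is a proper submodule of a rational $G$-module $V$, then $V\setminus W$ contains a $B$-eigenvector.
\item\label{E3}
Two $B$-eigenfunctions in $\KK(X)$ of the same weight are proportional.
\end{enumerate}
The first is the Lie--Kolchin theorem.
The second holds because $V$ is a sum of simple modules, each generated by a highest-weight vector.
For the third, the ratio of the two functions is constant on the open $B$-orbit.

\section{Moving \texorpdfstring{$G$}{G}-stable prime divisors}
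\label{sec_main}

\subsection{Automatic local nilpotency}

\begin{lemma}\label{lemma_nilp}
Let $\partial$ be a $B$-normalized derivation of~$A$.
If every $B$-eigenfunction in $A$ is killed by some power of~$\partial$, then $\partial$ is locally nilpotent.
\end{lemma}

\begin{proof}
We show by induction on the dimension that every finite-dimensional $B$-stable subspace $W\subseteq A$ is killed by a power of~$\partial$.
If $W\ne0$, then by~(\ref{E1}) it contains a $B$-eigenfunction, which is killed by some~$\partial^n$.
Hence $\dim\partial^nW<\dim W$.
The subspace $\partial^nW$ is $B$-stable because $\partial$ is $B$-normalized, so the induction hypothesis applies to it.
\end{proof}

\begin{proposition}\label{prop_transversal}
A $B$-normalized derivation $\partial$ of $A$ that is transversal to a $B$-stable prime divisor $D\subseteq X$ is locally nilpotent.
\end{proposition}

\begin{proof}
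Let $I$ be the ideal of~$D$.
Since $X$ is normal, $A_I$ is a discrete valuation ring; let $t$ be a uniformizer.
Then $\partial t$ is a unit of $A_I$, for otherwise $\partial$ would preserve $tA_I$ and hence $I=A\cap tA_I$.
By~(\ref{E1}) there is a $B$-eigenfunction $f\in I$.
Write $f=ut^k$ with $u$ a unit of $A_I$ and $k\ge1$.
The function
\begin{equation}\label{eqn_log}
h=\frac{\partial f}{f}=\frac{\partial u}{u}+k\,\frac{\partial t}{t}
\end{equation}
has a simple pole along $D$, and it is a $B$-eigenfunction of the same weight as~$\partial$.

Let $g\in A$ be any $B$-eigenfunction.
By~(\ref{E3}), $\partial^ng$ is a scalar multiple of $h^ng$ for every~$n$.
When $n>\ord_D g$, the function $h^ng$ has a pole along~$D$, whereas $\partial^ng$ is regular.
So $\partial^ng=0$, and Lemma~\ref{lemma_nilp} applies.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm_main}
Every $G$-stable prime divisor $D$ on an affine spherical $G$-variety $X$ is moved by a $B$-root subgroup~$H$.
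Moreover, $HD$ meets the open $B$-orbit, so that $H$ connects $D$ with the open $G$-orbit.
\end{theorem}

\begin{proof}
Since $X$ is normal, $D$ contains a smooth point of~$X$, and hence a point $x$ that is smooth on both $X$ and~$D$.
Extend a vector of $T_xX\setminus T_xD$ to a vector field near $x$, and clear denominators by a function in $A$ not vanishing at~$x$.
The result is a derivation of $A$ transversal to~$D$.
Thus the derivations tangent to $D$ form a proper $G$-submodule of $\Der A$, and by~(\ref{E2}) some $B$-normalized derivation is transversal to~$D$.

By Proposition~\ref{prop_transversal} this derivation is locally nilpotent, so it defines a $B$-root subgroup $H$ that moves~$D$.
The closure of $HD$ is irreducible and strictly contains~$D$, hence equals~$X$.
\end{proof}

\subsection{Weights}

The proof also tells us which weights occur.
Let $\Der_DA$ be the module of derivations tangent to a $G$-stable prime divisor~$D$.

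\begin{corollary}
The weights of the $B$-root subgroups that move $D$ are exactly the highest weights of the simple summands of $\Der A/\Der_DA$.
\end{corollary}

\begin{proof}
By complete reducibility, the $B$-eigenvectors of the quotient are exactly the images of the $B$-normalized derivations transversal to~$D$.
All of these derivations are LNDs by Proposition~\ref{prop_transversal}.
\end{proof}

\begin{example}[The quadratic cone]
Let $G=\KK^\times\times\SO_3$ act on $X=\KK^3$, where $\SO_3$ preserves $q=x_2^2+2x_1x_3$ and $B$ acts by upper-triangular matrices.
Let $D=\{q=0\}$.
The partial derivatives of $q$ generate the ideal $J=(x_1,x_2,x_3)$, so the map $\partial\mapsto(\partial q)/q$ identifies $\Der A/\Der_DA$ with $q^{-1}J/A$.
The highest-weight vectors of this module are the classes of $x_3^k/q$ with $k\ge1$.
The weight of $1/q$ does not occur because $J\ne A$.
Thus the missing root subgroup in \cite[Example~5.23]{AA} is accounted for by the singular point of~$D$.
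\end{example}

\section{Standard \texorpdfstring{$B$}{B}-root subgroups and \texorpdfstring{$G$}{G}-root subgroups}
\label{sec_standard}

The statements in \S\S\,\ref{subsec_constr}--\ref{subsec_rank1} and the formula for standard derivations are due to Arzhantsev and Avdeev~\cite{AA}.
They are phrased in terms of Demazure roots, so here we do use the toric classification.
We need neither the valuation cone nor any results on colors.

\subsection{Demazure roots}
\label{subsec_roots}

Let $O$ be the open $G$-orbit in $X$, let $\Lambda^+$ be the set of dominant weights, and let $\mathfrak X(G)\subseteq\Lambda^+$ be the character group of~$G$.
A prime divisor that does not meet $O$ is a component of $X\setminus O$, hence is $G$-stable.

Let $M$ (resp.~$\Gamma$) be the set of weights of the $B$-eigenfunctions in $\KK(X)$ (resp.~$A$).
For $\lambda\in M$, let $f_\lambda$ be the eigenfunction of weight $\lambda$ equal to $1$ at a chosen point of the open $B$-orbit.
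By~(\ref{E3}),
\[
A=\bigoplus_{\lambda\in\Gamma}A_\lambda,\qquad A^U=\bigoplus_{\lambda\in\Gamma}\KK f_\lambda,
\]
where $A_\lambda$ is the simple $G$-module generated by~$f_\lambda$.
Applying~(\ref{E1}) to the ideal of denominators of $f_\lambda$ gives $M=\ZZ\Gamma$.
By normality, $\Gamma$ is cut out of $M$ by the inequalities $\ord_Df_\lambda\ge0$, where $D$ runs over the finitely many $B$-stable prime divisors.
So $A^U$ is the algebra of an affine toric $T$-variety.

Put $N=\Hom(M,\ZZ)$, let $\mathcal E\subseteq N\otimes\QQ$ be the cone dual to $\QQ_{\ge0}\Gamma$, and let $\mathcal E^1\subseteq N$ be the set of primitive generators of its rays.
The set $\mathfrak R(\mathcal E)$ of \textit{Demazure roots} is the disjoint union over $\rho\in\mathcal E^1$ of the sets
\[
\mathfrak R_\rho(\mathcal E)=\{\mu\in M\mid\langle\rho,\mu\rangle=-1,\ \langle\rho',\mu\rangle\ge0\ \text{for all}\ \rho'\in\mathcal E^1\setminus\{\rho\}\}.
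\]

\begin{theorem}[{\cite{De}, \cite[Theorem~2.7]{Li}}]\label{thm_toric}
Up to scalars, the nonzero $T$-normalized LNDs of the toric algebra $A^U$ are exactly the maps $f_\lambda\mapsto\langle\rho,\lambda\rangle f_{\lambda+\mu}$ with $\rho\in\mathcal E^1$ and $\mu\in\mathfrak R_\rho(\mathcal E)$.
\end{theorem}

A $B$-root subgroup commutes with $U$ and so acts on~$A^U$.
It is \textit{vertical} if this action is trivial and \textit{horizontal} if not.

\subsection{The standard construction}
\label{subsec_constr}

A \textit{tail} is a weight $\lambda+\lambda'-\nu$ such that $A_\nu$ lies in the linear span of $A_\lambda A_{\lambda'}$.
Let $\mathcal T^\perp\subseteq N$ be the annihilator of all tails.
For $\rho\in N$, let $E_\rho$ be the operator on $A$ that acts on each $A_\lambda$ by the scalar $\langle\rho,\lambda\rangle$.
The Leibniz rule for $E_\rho$ says that it acts on $A_\lambda A_{\lambda'}$ by $\langle\rho,\lambda+\lambda'\rangle$.
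So $E_\rho$ is a derivation if and only if $\rho\in\mathcal T^\perp$.

\begin{proposition}[{\cite[Propositions~6.1 and~6.2]{AA}}]\label{prop_standard}
Let $\mu\in\mathfrak R_\rho(\mathcal E)$ be such that $f_\mu$ is regular on~$O$.
Then $\partial_\mu=f_\mu E_\rho$ maps $A$ into itself.
It is a derivation if and only if $\rho\in\mathcal T^\perp$, and in that case it is the LND of a horizontal $B$-root subgroup of weight~$\mu$.
\end{proposition}

\begin{proof}
Let $a\in A_\lambda$ with $\partial_\mu a\ne0$.
Then $\langle\rho,\lambda\rangle\ge1$, so $\lambda+\mu\in\Gamma$.
The function $f_\mu a$ is regular on~$O$, so it can have poles only along $G$-stable prime divisors~$D$.
Since $a$ is a linear combination of $G$-translates of~$f_\lambda$, for such $D$ we have
\[
\ord_D(f_\mu a)\ge\ord_D(f_\mu f_\lambda)=\ord_Df_{\lambda+\mu}\ge0.
\]
Thus $\partial_\mu a\in A$.
Clearly $\partial_\mu$ is $B$-normalized of weight~$\mu$, and it is a derivation exactly when $E_\rho$ is.
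On $A^U$ it is nonzero and locally nilpotent by Theorem~\ref{thm_toric}, so Lemma~\ref{lemma_nilp} finishes the proof.
\end{proof}

The $B$-root subgroups obtained in this way are called \textit{standard}.
The deduction of the next theorem from Proposition~\ref{prop_standard} follows~\cite{AA}; part~(b) goes back to~\cite{LP}.

\begin{theorem}[{see \cite[Theorem~6.10]{AA}}]\label{thm_G-root}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item
The weight of a horizontal $B$-root subgroup lies in $\mathfrak R(\mathcal E)\cap\Lambda^+$.
\item
A $G$-root subgroup is horizontal and is determined by its weight.
\item
Let $\mu$ be the weight of a $G$-eigenfunction in $\KK(X)$.
A $G$-root subgroup of weight $\mu$ exists if and only if $\mu\in\mathfrak R_\rho(\mathcal E)$ for some $\rho\in\mathcal E^1\cap\mathcal T^\perp$, and then it is standard.
\end{enumerate}
\end{theorem}

\begin{proof}
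(a) Apply Theorem~\ref{thm_toric}, and note that a $B$-eigenvector in the rational $G$-module $\Der A$ has dominant weight.

(b) A $G$-normalized linear operator on $A$ has $G$-stable kernel, so it cannot vanish on~$A^U$.
Consequently, two such operators of the same weight that agree on $A^U$ are equal.
Now apply Theorem~\ref{thm_toric}.

(c) The function $f_\mu$ is a $G$-eigenfunction, hence regular on~$O$.
If $\mu\in\mathfrak R_\rho(\mathcal E)$, then $\partial_\mu$ is therefore defined and $G$-normalized.
By~(a), (b), and the proof of~(b), a $G$-normalized LND of weight $\mu$ can exist only if $\mu\in\mathfrak R(\mathcal E)$, and it must then be proportional to~$\partial_\mu$.
It remains to use Proposition~\ref{prop_standard}.
\end{proof}

\subsection{Horospherical varieties}

\begin{corollary}[{see \cite[Propositions~6.6 and~6.13]{AA}}]\label{crl_horo}
Suppose that $X$ is horospherical.
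\begin{enumerate}[label=\textup{(\alph*)}]
\item
The weights of the horizontal $B$-root subgroups form the set $\mathfrak R(\mathcal E)\cap\Lambda^+$, and each of them is the weight of a standard one.
\item
Taking the weight is a bijection from the $G$-root subgroups onto $\mathfrak R(\mathcal E)\cap\mathfrak X(G)$, and all these subgroups are standard.
\item
The subgroup in Theorem~\textup{\ref{thm_main}} can be chosen standard.
\end{enumerate}
\end{corollary}

\begin{proof}
As in~\cite{VP}, we pull functions back along the map $G/U\to O$ given by a $U$-fixed point of~$O$.
The decomposition $\KK[G]=\bigoplus_{\lambda\in\Lambda^+} V_\lambda\otimes V_\lambda^*$, where $V_\lambda$ is the simple module of highest weight~$\lambda$, gives $\KK[G/U]=\bigoplus_{\lambda\in\Lambda^+}S_\lambda$ with $S_\lambda\simeq V_\lambda$.
The $S_\lambda$ are the weight spaces for the right action of~$T$, so $S_\lambda S_{\lambda'}\subseteq S_{\lambda+\lambda'}$.
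Since $A_\lambda$ pulls back to $S_\lambda$, all tails are zero and $\mathcal T^\perp=N$.

Let $\mu\in M\cap\Lambda^+$.
As $B$ has an open orbit in $G/U$, the pullback of $f_\mu$ is proportional to a highest-weight vector of~$S_\mu$.
It is thus regular, so $f_\mu$ is regular on~$O$.
If $\mu\in\mathfrak X(G)$, then $\dim S_\mu=1$ and $f_\mu$ is a $G$-eigenfunction.
Now (a) and (b) follow from Proposition~\ref{prop_standard} and Theorem~\ref{thm_G-root}.

For (c), let $\partial$ be a $B$-normalized LND of weight $\mu$ transversal to~$D$, and take $f$ as in~(\ref{eqn_log}).
Since $\partial f\ne0$, part~(a) provides a standard LND $\partial_\mu$, which is proportional to $\partial$ on~$A^U$ by Theorem~\ref{thm_toric}.
So $(\partial_\mu f)/f$ has a pole along~$D$.
By~(\ref{eqn_log}) written for $\partial_\mu$, this is impossible if $\partial_\mu$ is tangent to~$D$.
\end{proof}

\subsection{Semisimple rank one}
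\label{subsec_rank1}

Let $G=\SL_2\times S$ for a torus~$S$, and let $\alpha$ be the positive root.
Assume that $\SL_2$ acts nontrivially on $X$ and that $T$ has an open orbit in~$X$.
Then \S\,\ref{subsec_roots} also applies with $T$ in place of~$G$.
We denote the resulting monoid, cone, and eigenfunctions by $\overline\Gamma$, $\overline{\mathcal E}$, and~$\chi^u$, so that $A=\bigoplus_{u\in\overline\Gamma}\KK\chi^u$.

The LNDs $e$ of $U$ and $e'$ of the opposite unipotent subgroup are $T$-normalized of weights $\alpha$ and~$-\alpha$.
By Theorem~\ref{thm_toric} there are $\delta,\delta'\in\overline{\mathcal E}^1$ with $\langle\delta,\alpha\rangle=-1$ and $\langle\delta',\alpha\rangle=1$ such that, after rescaling,
\[
e(\chi^u)=\langle\delta,u\rangle\chi^{u+\alpha},\qquad e'(\chi^u)=\langle\delta',u\rangle\chi^{u-\alpha}.
\]
Since $A^U=\Ker e$, the cone $\QQ_{\ge0}\Gamma$ is the facet of $\QQ_{\ge0}\overline\Gamma$ defined by~$\delta$.

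\begin{theorem}[{\cite[Theorem~7.8]{AA}}]
Under these assumptions, $B$-root subgroups are determined by their weights.
The vertical ones have the same generic orbits as~$U$, and their weights form the set $\mathfrak R_\delta(\overline{\mathcal E})$.
The horizontal ones are standard, and their weights form the set $\mathfrak R(\mathcal E)\cap\Lambda^+$.
\end{theorem}

\begin{proof}
The first claim holds for all $T$-root subgroups by Theorem~\ref{thm_toric}.

The $T$-normalized LND of weight $\mu\in\mathfrak R_\rho(\overline{\mathcal E})$ kills $A^U$ if and only if $\rho$ vanishes on~$\Gamma$, that is, $\rho=\delta$.
In that case it equals $\chi^{\mu-\alpha}e$, and the rational function $\chi^{\mu-\alpha}$ is $U$-invariant because $\langle\delta,\mu-\alpha\rangle=0$.
So this LND is $B$-normalized and its subgroup has the same generic orbits as~$U$.

Finally, the functions $\chi^u\in A$ with $\langle\delta',u\rangle>0$ span the ideal of a prime divisor~$D'$.
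This ideal contains $e(A)$, so $U$ fixes $D'$ pointwise.
It is not preserved by~$e'$, so $D'$ is not $G$-stable and hence meets~$O$.
Thus $X$ is horospherical, and the last claim follows from the first one and Corollary~\ref{crl_horo}(a).
\end{proof}

\section{Subvarieties of higher codimension}
\label{sec_higher}

In higher codimension a transversal $B$-normalized derivation need not be locally nilpotent, but one commutator with an Euler vector field corrects it.
The results below are contained in~\cite{AZ3}, where they are proved in a more precise form by means of the local structure and slice theorems.
Our argument uses only \S\S\,\ref{sec_prelim}--\ref{sec_main}.

\begin{theorem}\label{thm_higher}
Let $Y\subsetneq X$ be a closed irreducible $G$-stable subvariety containing a smooth point of~$X$.
Then $Y$ is moved by a $B$-root subgroup.
\end{theorem}

\begin{proof}
Let $I$ be the ideal of $Y$, let $\mathfrak m$ be the maximal ideal of the regular local ring $R=A_I$, and let $v$ be the valuation of $\KK(X)$ given by the $\mathfrak m$-adic order.
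As in the proof of Theorem~\ref{thm_main}, there is a $B$-normalized derivation $\partial$ transversal to~$Y$.
If it kills $A^U$, we are done by Lemma~\ref{lemma_nilp}.
Otherwise $h=(\partial f)/f$ is nonzero for some $B$-eigenfunction $f\in A$; put $m=v(h)$.
If $m<0$, the last paragraph of the proof of Proposition~\ref{prop_transversal}, with $v$ in place of $\ord_D$, shows that $\partial$ is locally nilpotent.
So assume $m\ge0$.

Consider the pairs $(\xi,c)\in\Der A\oplus A$ such that
\[
\xi(A)\subseteq I\quad\text{and}\quad \xi a\equiv ca\pmod{\mathfrak m^2}\ \text{ for all }a\in I.
\]
They form a $G$-submodule, and it contains a pair with $c\notin I$.
Indeed, at a point smooth on both $X$ and $Y$, choose local coordinates $t_1,\dots,t_n$ in which $Y$ is given by $t_1=\dots=t_k=0$.
Then take $\xi=c\sum_{i\le k}t_i\,\partial/\partial t_i$, where $c\in A\setminus I$ clears the denominators.
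By~(\ref{E2}) there is also a pair $(\xi,c)$ with $c\notin I$ that is a $B$-eigenvector.

For this pair, $E=\xi/c$ is a $B$-invariant derivation of $R$ that maps $R$ into $\mathfrak m$ and induces the identity on $\mathfrak m/\mathfrak m^2$.
By the Leibniz rule it acts on $\mathfrak m^j/\mathfrak m^{j+1}$ as multiplication by~$j$.
If $g\in A$ is a $B$-eigenfunction, then $Eg\in\KK g$ by~(\ref{E3}), and so $Eg=v(g)g$.
Applying this also to $\partial g\in\KK hg$, we get $[E,\partial]g=m\,\partial g$.
Therefore
\[
\partial'=c^2\bigl(m\partial-[E,\partial]\bigr)=mc^2\partial-c[\xi,\partial]-(\partial c)\,\xi
\]
is a derivation of $A$ that kills~$A^U$.

For $a\in I$ we have $E\partial a\in\mathfrak m$ and $\partial(Ea-a)\in\partial(\mathfrak m^2)\subseteq\mathfrak m$.
Hence $\partial'a\equiv(m+1)c^2\,\partial a\pmod{\mathfrak m}$, and $\partial'$ is transversal to~$Y$.
It is $B$-normalized by construction and locally nilpotent by Lemma~\ref{lemma_nilp}.
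\end{proof}

\begin{corollary}
The subgroup of $\Aut(X)$ generated by the image of $G$ and all $B$-root subgroups is transitive on the smooth locus of~$X$.
\end{corollary}

\begin{proof}
Take an orbit of this subgroup in the smooth locus and choose a point $x$ in it with $\dim Gx$ maximal.
It suffices to show that $Y=\overline{Gx}$ equals~$X$.
If not, some $B$-root subgroup $H$ moves $Y$ by Theorem~\ref{thm_higher}, so the irreducible variety $\overline{HGx}$ strictly contains~$Y$.
A spherical variety has finitely many $G$-orbits \cite[\S\,25]{Tim}.
Hence $HGx$ meets a $G$-orbit of dimension greater than $\dim Y$, contrary to the choice of~$x$.
\end{proof}

\end{document}
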